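\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\HN}{\textsc{Hybridization Number}}

\begin{document}

\title{Hybridization Number on Three, Four and Many\\ Rooted Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The \HN{} problem asks for a phylogenetic network with the smallest possible number $k$ of reticulations that displays a given collection of rooted binary trees on $n$ leaves. Van Iersel, Kelk, Leki\'c, Whidden and Zeh proved that the problem is EPT for three trees: it can be solved in time $O(c^k\poly(n))$, with $c=1{,}609{,}891{,}840$. They asked whether the constant can be reduced and whether the result extends to more trees. We give an algorithm for three trees with $c=24$, which uses polynomial space and does not need agreement forests. We then prove that the problem with an unrestricted number of trees is not EPT unless $\mathrm{FPT}=\mathrm{W}[1]$. For a fixed number of trees beyond three we do not decide the question, but we characterize it. The problem is EPT for four trees if and only if it is EPT for every fixed number of trees, and this holds if and only if every problem that a nondeterministic random access machine solves in $O(m)$ steps, on inputs of $m$ words, can be solved deterministically in time $2^{O(m)}$. Exhaustive search takes time $2^{O(m\log m)}$.
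\end{abstract}

\section{Introduction}

Different genes of the same species can have different evolutionary trees, for instance because of hybridization or horizontal gene transfer. A rooted phylogenetic network explains such differences by means of \emph{reticulations}, nodes at which two lineages combine. In the \HN{} problem we are given $t$ rooted binary trees on the same $n$ taxa and an integer $k$, and we have to decide whether some network with at most $k$ reticulations displays them all.

The problem is NP-hard already for two trees~\cite{BS}. That case is nevertheless well understood, because it is equivalent to finding a maximum acyclic agreement forest~\cite{BGMS}, and Whidden, Beiko and Zeh~\cite{WBZ} solve it in time $O(3.18^k n)$. A problem that can be solved in time $c^k$ times a polynomial in the input size, for a constant $c$, is called \emph{EPT}~\cite{FGW}. For any number of trees, van Iersel and Linz~\cite{IL} gave a kernel with $O(k^2)$ taxa, so the problem is fixed-parameter tractable. However, there are $2^{\Theta(k\log k)}$ possible shapes for the network, and an EPT algorithm cannot try them all.

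Van Iersel, Kelk, Leki\'c, Whidden and Zeh~\cite{IKLWZ} overcame this obstacle for three trees. They guess an agreement forest and then the way in which its components are wired together, which gives $c=1{,}609{,}891{,}840$. They posed two problems: to bring $c$ closer to $3.18$, and to handle four or more trees. We are not aware of later progress on either. Faster algorithms are known when the network is restricted to a subclass. They are based on the cherry-picking sequences of Humphries, Linz and Semple~\cite{HLS} and take time $O((8k)^k\poly(n,t))$ for tree-child networks~\cite{IJJMZ} and $O(5^k\poly(n,t))$ for temporal networks~\cite{BIJK}. Bordewich, Linz and Semple~\cite{BLS} recently extended the cherry-picking characterization to orchard networks. In this article the network is unrestricted.

We address both problems. First, we solve the case of three trees in time $O(24^k\poly(n))$ (Theorem~\ref{thm:three}). As in cherry picking, we take the trees apart from the leaves upwards. We allow their leaf sets to differ, and we allow two leaves to be merged even if each occurs in a tree that lacks the other. For three trees this captures the optimum over all networks. The algorithm asks of one cherry at a time whether it can be resolved now. The main point is that a negative answer stays valid until something changes next to that cherry, so only $O(k)$ questions are needed. Remembering rejected choices is a familiar device, used for example in~\cite{BIJK,IJJMZ}.

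Second, we show that there is no EPT algorithm for an unrestricted number of trees unless $\mathrm{FPT}=\mathrm{W}[1]$ (Theorem~\ref{thm:many}). This leaves the possibility of a constant $c$ that depends on $t$. We prove that four trees are as hard in this respect as any fixed number of trees, and as hard as all of nondeterministic linear time on random access machines (Theorem~\ref{thm:four}). In particular, an EPT algorithm for four trees would give $\mathrm{NTIME}(N)\subseteq\mathrm{DTIME}(2^{O(N/\log N)})$ for multitape Turing machines. Subexponential algorithms for 3-SAT have recently been announced (see~\cite{KPSXZ} for an account), and so has a subexponential simulation of nondeterministic Turing machines~\cite{SS}, but to our knowledge this inclusion remains open. None of our results depends on the status of the Exponential Time Hypothesis.

Both hardness proofs hide a permutation in network nodes at which no input tree branches. Such nodes were identified in~\cite{IKLWZ} as the obstacle to extending the algorithm given there. Another sign of a change at four trees is the failure of cluster reduction, reported in~\cite{WZ}. To control the rest of the network we use long common chains, whose rigidity was exploited before in~\cite{IL,KILLSS}.

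Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:ops} describes the operations on three trees, and Section~\ref{sec:search} turns them into an algorithm. Section~\ref{sec:routers} develops a tool that we apply to many trees in Section~\ref{sec:many} and to four trees in Section~\ref{sec:four}. Open problems follow in Section~\ref{sec:concl}, and the appendix contains a small example.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{1,\dots,q\}$, and logarithms are binary. A \emph{network} on a set $X$ of \emph{taxa} is a directed acyclic graph (DAG) with a single \emph{root} of in-degree 0 and out-degree 1, whose \emph{leaves} have in-degree 1 and are the elements of $X$. Every other node is a \emph{split node}, with in-degree 1 and out-degree 2, or a \emph{reticulation}, with in-degree 2 and out-degree 1. We allow parallel edges, although an optimal network has none. A \emph{tree} is a network without reticulations. Two leaves with the same parent form a \emph{cherry}. When a leaf is deleted from a tree, its parent is suppressed. Deleting the last leaf gives the empty tree.

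An \emph{image} of a tree $T$ in a network $N$ is a subgraph of $N$ that is a subdivision of $T$, with its root at the root of $N$ and each leaf at the leaf of the same name. If there is one, then $N$ \emph{displays} $T$. The \emph{hybridization number} of a collection of trees is the smallest number of reticulations in a network that displays all of them.

Connectivity and cycles of a graph $G$ refer to the underlying undirected graph unless we speak of directed cycles or DAGs. Let $\comp(G)$ be the number of components. The \emph{excess} of $G$ is $\ex(G)=|E(G)|-|V(G)|$, and its \emph{cycle rank} $\ex(G)+\comp(G)$ is the dimension of its cycle space over $\mathrm{GF}(2)$. The cycle rank of a network is its number of reticulations. Taking a subgraph does not increase the cycle rank, so
\begin{equation}\label{eq:sub}
\ex(G)\ge \ex(G')+\comp(G')-1\qquad\text{if $G$ is connected and $G'\subseteq G$.}
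\end{equation}
If a DAG with a single source contains images of some trees, we can turn it into a network displaying them without increasing its cycle rank. To do so, we delete what lies in no image, suppress nodes of in-degree and out-degree 1, and refine nodes of high degree. We use this without further mention.

\section{Taking three trees apart}\label{sec:ops}

A \emph{state} is a triple $I=(T_1,T_2,T_3)$ of trees whose leaf sets may differ. We denote its hybridization number by $h(I)$. Deleting leaves from trees does not increase $h$. A state is \emph{trivial} if none of its trees has a cherry, in which case $h(I)=0$. The \emph{colour set} $C(x)$ of a leaf $x$ consists of the indices $i$ such that $x$ occurs in $T_i$. We use two kinds of operations.
\begin{itemize}
\item A \emph{deletion} removes a leaf $x$ from one tree $T_i$. If $|C(x)|\ge2$, it has cost 1 and is written $\cut(x,i)$. If $|C(x)|=1$, it has cost 0 and is called a \emph{drop}.
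\item A \emph{merge} of $x$ and $y$ is possible if they have a common colour and form a cherry in every tree that contains both. It replaces each such cherry, and each remaining occurrence of $x$ or $y$, by a new leaf $z$. Thus $C(z)=C(x)\cup C(y)$. A merge has cost 0. It is an \emph{absorption} if one of $C(x)$ and $C(y)$ contains the other.
\end{itemize}
Let $I\sigma$ be the result of applying a sequence $\sigma$ of operations to $I$. We call $\sigma$ \emph{safe} if $h(I)=\cost(\sigma)+h(I\sigma)$.

\begin{lem}\label{lem:ops}
For every operation $o$, a network for $Io$ can be turned in polynomial time into a network for $I$ with at most $\cost(o)$ additional reticulations. Drops and absorptions are safe. Every non-trivial state has a safe operation.
\end{lem}

\begin{proof}
To undo a merge, replace $z$ by the cherry $\{x,y\}$. To undo the deletion of $x$ from $T_i$, consider the edge of the smaller tree to which $x$ has to be attached, and subdivide an edge of its image by a node $u$. (If the smaller tree is empty, subdivide the root edge.) For a drop, add $x$ as a child of $u$. For a cut, insert a reticulation directly above $x$ and make it a child of $u$. This creates no directed cycle.

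Up to renaming, drops and absorptions only delete leaves from trees. They therefore do not increase $h$, and they are safe.

Now let $I$ be non-trivial. We may assume that no drop is possible, so any two leaves have a common colour. Fix an optimal network and images of the three trees, and choose a split node or reticulation all of whose children are leaves. If it is a split node with children $x$ and $y$, then $x$ and $y$ can be merged. Replacing this cherry by a leaf gives a network for the resulting state, so the merge is safe. If it is a reticulation with child $x$, then each image contains at most one of its two parent edges, and does so only if it contains $x$. Hence there are a parent edge and a colour $i\in C(x)$ such that no image other than that of $T_i$ uses this edge. Deleting the edge shows that $\cut(x,i)$ is safe.
\end{proof}

It follows that $h(I)\le\cost(\sigma)+h(I\sigma)$ for every sequence $\sigma$, and that a sequence is safe exactly if each of its operations is. Every operation decreases the total size of the trees, so every state can be made trivial by a safe sequence.

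Let $S(x,y)$ be the set of indices $i$ such that $\{x,y\}$ is a cherry of $T_i$. We call $\{x,y\}$ a \emph{pair} if $S(x,y)\ne\emptyset$. A \emph{resolution} of this pair begins with zero or more deletions of $x$ or $y$ from trees $T_j$ with $j\notin S(x,y)$. It ends with the merge of $x$ and $y$, or with the deletion of one of them from a tree $T_i$ with $i\in S(x,y)$. The pair is \emph{ripe} if it has a safe resolution.

\begin{lem}\label{lem:ripe}
\begin{enumerate}[label=(\roman*)]
\item Every non-trivial state has a ripe pair.
\item Let $\{x,y\}$ be an unripe pair of $I$, and let $o$ be a safe operation that is not a merge involving $x$ or $y$. Then $o$ removes no element from $S(x,y)$. If it adds none, then $\{x,y\}$ is unripe in $Io$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a safe sequence that makes the state trivial. End it at the first operation that is a merge or deletes a leaf from a tree in which it belongs to a cherry. The earlier operations are deletions that neither create nor destroy a cherry. Thus the last operation concerns a pair $\{x,y\}$ of the original state. Move all deletions of leaves other than $x$ and $y$ to the end. This changes neither the cost nor the result, so the new sequence is safe, and it begins with a resolution of $\{x,y\}$.

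(ii) Suppose first that $o$ deletes $x$ or $y$ from $T_j$. Then $j\notin S(x,y)$, since otherwise $o$ would be a safe resolution. A safe resolution in $Io$, preceded by $o$, would be a safe resolution in $I$.

Otherwise $o$ involves neither $x$ nor $y$, so it preserves their cherries and colour sets. If $S(x,y)$ does not grow, then every resolution $\sigma$ in $Io$ is also one in $I$. Moreover, $o$ can be applied after $\sigma$ at the same cost, and $I\sigma o=Io\sigma$. If $\sigma$ were safe in $Io$, then $\sigma o$, and hence $\sigma$, would be safe in $I$.
\end{proof}

A state is \emph{reduced} if it admits no drop and no absorption. Up to renaming the colours and exchanging $x$ and $y$, every pair of a reduced state has one of the five types in Table~\ref{tab:moves}. For each type the table lists some sequences of operations, which we call \emph{moves}. To \emph{remove} a leaf with two colours means to cut it from one tree and drop it from the other.

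\begin{table}[t]
\centering
\begin{tabular}{cccclcrcl}
\toprule
Type & $C(x)$ & $C(y)$ & $S(x,y)$ & Move & $\gamma$ & $\delta$ & $u$ & Weight\\
\midrule
1 & 123 & 123 & 1 & $\cut(x,1)$ & 1 & 1 & 1 & $5/27$\\
&&&& $\cut(y,1)$ & 1 & 1 & 1 & $5/27$\\
&&&& $\cut(x,2)$, $\cut(y,3)$, merge & 2 & 0 & 4 & $625/46656$\\
&&&& $\cut(x,3)$, $\cut(y,2)$, merge & 2 & 0 & 4 & $625/46656$\\
\midrule
2 & 123 & 123 & 12 & $\cut(x,3)$, merge & 1 & 0 & 2 & $25/216$\\
&&&& $\cut(y,3)$, merge & 1 & 0 & 2 & $25/216$\\
\midrule
3 & 123 & 12 & 1 & $\cut(x,1)$ & 1 & 1 & 1 & $5/27$\\
&&&& remove $y$ & 1 & $-1$ & 2 & $25/576$\\
&&&& $\cut(x,2)$, merge & 1 & $-1$ & 3 & $125/1728$\\
\midrule
4 & 12 & 12 & 1 & remove $x$ & 1 & $-1$ & 2 & $25/576$\\
&&&& remove $y$ & 1 & $-1$ & 2 & $25/576$\\
\midrule
5 & 12 & 13 & 1 & merge & 0 & $-2$ & 2 & $25/64$\\
\bottomrule
\end{tabular}
\caption{The moves for a pair $\{x,y\}$. The last four columns are explained in Section~\ref{sec:search}.}
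\label{tab:moves}
\end{table}

\begin{lem}\label{lem:moves}
For every ripe pair of a reduced state, one of the listed moves is safe.
\end{lem}

\begin{proof}
Take a safe resolution of $\{x,y\}$ and write $S=S(x,y)$. Suppose first that it ends by deleting $v\in\{x,y\}$ from $T_i$ with $i\in S$. The total cost of a sequence of deletions does not depend on their order, so $\cut(v,i)$ is safe. If $v$ has two colours, then removing $v$ is safe too. This settles types 1, 3 and 4. In type 2, the move ``$\cut(v,3)$, merge'' also has cost 1 and amounts to deleting $v$ from all three trees. Its result has no larger hybridization number than that of $\cut(v,i)$, so it is safe. In type 5, removing $v$ has the same cost and result as merging $x$ and $y$ and then cutting the new leaf from the tree that contained only $v$. Hence the merge is safe.

Now suppose that the resolution ends with the merge. For every $j\in(C(x)\cap C(y))\setminus S$, it cuts $x$ or $y$ from $T_j$. Select one such cut for each $j$. Every other cut can be replaced by a cut of the new leaf after the merge, with the same cost and result. Thus the selected cuts followed by the merge form a safe sequence. This is a listed move unless the cuts leave $x$ or $y$ with a single colour. In that case the merge has the same effect as dropping this leaf, and the first paragraph applies.
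\end{proof}

\section{Guessing the moves}\label{sec:search}

The algorithm maintains a state and a set $M$ of \emph{marked} pairs, which it has guessed to be unripe. It starts with the input trees and $M=\emptyset$. At each node of its search tree it first performs absorptions for as long as possible. No move or absorption ends with a leaf of only one colour, so the state is now reduced. If the state is trivial, the branch ends, and it succeeds if its total cost is at most $k$. If the state is non-trivial and all pairs are marked, the branch fails. Otherwise the algorithm chooses an unmarked pair and branches. It either marks the pair or performs one of its moves. After every single operation it removes from $M$ each pair that contains a leaf just merged, and each pair $\{x,y\}$ for which $S(x,y)$ has changed.

To limit the search, we give the choices weights. Let $\lambda=3/5$ and $\beta=8/3$. Marking a pair has weight $\lambda$. A move has weight $24^{-\gamma}\beta^{\delta}\lambda^{-u}$, where $\gamma$ is its cost and $\delta$ is the change in the number of leaves with exactly two colours. The number $u$ counts 1 for each deletion and $|C(x)\mathbin{\triangle}C(y)|$ for a merge, with the colour sets taken at the time of the merge. These values are shown in Table~\ref{tab:moves}. For each type the weights of the moves sum to less than $2/5$, the largest sum being $18530/46656<0.398$ for type 1. So the weights of all choices at a node sum to less than 1. The algorithm abandons a branch when the product of the weights along it falls below $24^{-k}$.

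\begin{lem}\label{lem:search}
If the input trees have hybridization number at most $k$, then some branch succeeds.
\end{lem}

\begin{proof}
Ignore the weight limit for the moment. Follow the branch that marks the chosen pair if it is unripe and otherwise performs a safe move, which exists by Lemma~\ref{lem:moves}. All operations on this branch are safe. By Lemma~\ref{lem:ripe}(ii), all marked pairs are unripe at all times. By Lemma~\ref{lem:ripe}(i), the branch therefore reaches a trivial state, and its cost is the hybridization number of the input.

We count the marks that are lost on this branch. A deletion creates at most one cherry, so by Lemma~\ref{lem:ripe}(ii) it unmarks at most one pair. A merge of $x$ and $y$ creates only cherries containing the new leaf, so it unmarks only pairs containing $x$ or $y$. The pair $\{x,y\}$ itself is ripe and hence not marked. Any other pair containing $x$ or $y$ is a cherry of a tree that contains exactly one of them, and each such tree has at most one such cherry. Thus a merge unmarks at most $|C(x)\mathbin{\triangle}C(y)|$ pairs, and a move unmarks at most $u$ pairs.

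Let $d(I)$ be the number of leaves with exactly two colours, and consider the potential
\[
\Phi=24^{h(I)}\,\beta^{d(I)}\,\lambda^{|M|}.
\]
By the above, each choice multiplies $\Phi$ by at most its weight. An absorption with equal colour sets does not increase $\Phi$. One with different colour sets decreases $d(I)$ by one and unmarks at most one pair, so it multiplies $\Phi$ by at most $1/(\beta\lambda)=5/8$. Initially $\Phi\le24^k$. At the end there are no pairs, so $\Phi\ge1$. Hence the product of all weights on the branch is at least $24^{-k}$, and the branch is never abandoned.
\end{proof}

\begin{thm}\label{thm:three}
Given three rooted binary trees on $n$ taxa, an optimal network displaying them can be constructed in time $O(24^k\poly(n))$ and polynomial space, where $k$ is their hybridization number.
\end{thm}

\begin{proof}
At each depth of the search tree the products of the weights sum to at most 1, so at most $24^k$ nodes of that depth are explored. No weight exceeds $3/5$, so the depth is $O(k)$. We search depth first, for $k=0,1,2,\dots$, until a branch succeeds. By Lemma~\ref{lem:search}, this happens at the latest when $k$ is the hybridization number, which is $O(n)$. By Lemma~\ref{lem:ops}, undoing the operations of a successful branch gives a network with at most $k$ reticulations.
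\end{proof}

\section{Routers}\label{sec:routers}

We now turn to hardness. In this section we show that trees can force a network to solve a routing problem. Fix a network and images of some trees, all on the same set of at least two taxa. A leaf is \emph{anchored} if its parent is a split node both of whose child edges belong to every image. This node is then the image of the parent of the leaf in every tree.

\begin{lem}\label{lem:anchor}
In a network with at most $k$ reticulations, at most $3k$ leaves are not anchored.
\end{lem}

\begin{proof}
At most $k$ leaves are children of reticulations. Let $x$ be any other leaf, $p$ its parent and $e$ the other child edge of $p$. Walk down from $p$ along $e$ until a leaf or a reticulation is reached, stepping to a leaf whenever possible. If the walk ends in a leaf $y$, then every path from the root to $y$ contains $e$, so $x$ is anchored. Otherwise we charge $x$ to the last edge of the walk, which is one of at most $2k$ edges entering reticulations. Going up from that edge, $p$ is the first node with a leaf child, and $x$ is its only leaf child. Hence no edge is charged twice.
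\end{proof}

A \emph{routing instance} has a non-empty set of \emph{stations} and a set of \emph{slots}. Each slot has an \emph{owner}, which is a station or a special symbol $\rho$. There is an \emph{ownership edge} from each station to each slot it owns. The instance also has $t$ \emph{patterns}. A pattern is a collection of trees whose roots are distinct slots and whose leaf sets partition the set of stations. (A tree with one leaf is just an edge from a slot to a station.) We require that every slot occurs in some pattern, and that the patterns together with the ownership edges form a DAG. In particular, $\rho$ owns a slot.

A \emph{router} is a directed graph $H=H_1\cup\dots\cup H_t$ such that
\begin{enumerate}[label=(\roman*),noitemsep]
\item $H_i$ is a subdivision of the $i$th pattern, so the images of its trees are node-disjoint;
\item the slots are sources of $H$ and the stations are sinks of $H$; and
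\item $H$ together with the ownership edges is a DAG.
\end{enumerate}

\begin{lem}\label{lem:router}
Given a routing instance with $t$ patterns and $r$ slots, and an integer $k\ge0$, we can construct $t$ trees that have hybridization number at most $k$ if and only if there is a router with excess at most $k-r$. This takes time polynomial in $k$ and the size of the instance.
\end{lem}

\begin{proof}
For each station or slot $v$, the \emph{block} of $v$ is a directed path of $3k+1$ nodes, each of which has a new taxon as a child. The \emph{spine} of a station $s$ is obtained by linking the following into one directed path: the block of $s$; then, for each slot $\sigma$ owned by $s$, the block of $\sigma$ followed by the node $\sigma$; and finally one more new taxon. We identify $s$ with the first node of its spine. The spine of $\rho$ is defined in the same way, with a root in place of the first block. Let $T_i$ be the union of all spines and the $i$th pattern, with the unused slots suppressed. It is a DAG in which every node but the root has one parent, so it is a tree.

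Suppose that $H$ is a router. The union of $H$ and the spines is a DAG with a single source that contains an image of every $T_i$. If there are $a$ stations, then we have added $a+1$ spines of excess $-1$ and identified $a+r$ pairs of nodes. The union thus has excess $\ex(H)+r-1$ and cycle rank $\ex(H)+r$. This proves one direction.

Conversely, fix images of $T_1,\dots,T_t$ in a network $N$ with at most $k$ reticulations. By Lemma~\ref{lem:anchor}, we can choose an anchored taxon in the block of each station or slot $v$. Let $\hat v$ be its parent in $N$. This node is the image of the same spine node in all trees. For each tree of the $i$th pattern, with root $\sigma$ say, take the paths in the image of $T_i$ from $\hat\sigma$ to the nodes $\hat s$ of its leaves $s$. Together these paths form a subdivision $H_i$ of the pattern, with $\hat v$ in the role of $v$. Let $H$ be the union of the $H_i$.

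The edge entering $\hat\sigma$, for a slot $\sigma$, and the edges leaving $\hat s$, for a station $s$, lie in the image of every $T_i$, and there they lie outside the chosen paths. So they are not in $H$, which gives (ii). If $s$ owns $\sigma$, then $\hat s$ is an ancestor of $\hat\sigma$ in $N$, which gives (iii). Thus $H$ is a router.

For each slot $\sigma$ except the first slot of $\rho$, let $v$ be the station or slot whose block precedes that of $\sigma$ on its spine. Add to $H$ the path from $\hat v$ to $\hat\sigma$ in the image of $T_1$. These $r-1$ paths are edge-disjoint, their ends are in $H$, and their last edges are not. Each of them therefore increases the excess by at least one. By~\eqref{eq:sub}, $\ex(H)+r-1\le\ex(N)\le k-1$.
\end{proof}

\section{Many trees}\label{sec:many}

We use a router in which $q$ parallel paths encode a permutation of $[q]$. A pattern blocks some paths at their lower ends and some at their upper ends, and requires that one path remains free.

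\begin{lem}\label{lem:forbidden}
Let $\mathcal P$ be a list of pairs $(S,R)$ of subsets of $[q]$ with $|S|=|R|$. In polynomial time we can construct a collection of trees that has hybridization number at most $9q$ if and only if some permutation $\pi$ of $[q]$ satisfies $\pi(S)\ne R$ for all $(S,R)\in\mathcal P$.
\end{lem}

\begin{proof}
There are a station $z$ and a slot $Z$. For each \emph{layer} $\ell\in\{1,2\}$ and each $j\in[q]$ there are stations $a^\ell_j,b^\ell_j$ and slots $A^\ell_j,U^\ell_j$. In addition, every station has a \emph{home} slot. The slots $U^\ell_j$ are owned by $b^\ell_1$, and for $j<q$ the home of $b^\ell_j$ is owned by $b^\ell_{j+1}$. All other slots are owned by $\rho$.

All trees in the patterns are single edges. We describe a pattern by listing some of these edges, and every station not mentioned is joined to its home. For each layer, whose superscript we omit, we have the following patterns:
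\begin{enumerate}[label=(P\arabic*),noitemsep]
\item for each $j$, the four patterns $U_j\to z$, $\ U_j\to a_j$, $\ A_j\to b_j$ and $Z\to b_j$;
\item the pattern with $A_i\to a_i$ for all $i$;
\item for each $j$, the pattern with $A_j\to z$ and with $A_i\to a_i$ for all $i\ne j$.
\end{enumerate}
For each $(S,R)\in\mathcal P$ we also have a \emph{test pattern}, with $Z\to z$, with $A^1_j\to a^1_j$ for all $j\notin S$, and with $A^2_j\to a^2_j$ for all $j\in R$. This is a routing instance with $8q+2$ slots. By (P1) and (P2), every router is connected. By Lemma~\ref{lem:router} with $k=9q$, it suffices to show that $\pi$ exists if and only if some router has cycle rank at most $q-1$.

\paragraph{From a permutation to a router.}
Take $q$ internally disjoint directed paths from $Z$ to $z$, each with eight inner nodes. From top to bottom, join the inner nodes of the $j$th path to
\[
A^2_{\pi(j)},\ b^2_{\pi(j)},\ U^2_{\pi(j)},\ a^2_{\pi(j)},\ A^1_j,\ b^1_j,\ U^1_j,\ a^1_j,
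\]
with the edges directed away from slots and towards stations. Join each home to its station. This graph has cycle rank $q-1$. The ownership edges only create routes from the second node of one path to the third node of a path, and from the sixth to the seventh, so there is no directed cycle. The patterns (P1)--(P3) can be routed along the paths. For the test pattern of $(S,R)$, there is a $j\in S$ with $\pi(j)\notin R$, because $\pi(S)\ne R$ and $|S|=|R|$. We route $Z\to z$ along the $j$th path. The other routes avoid this path, and routes of different layers are disjoint.

\paragraph{From a router to a permutation.}
Let $H$ be a router with cycle rank at most $q-1$, and fix a layer. Let $L$ be the subgraph induced by the nodes reachable from $U_1,\dots,U_q$. By (P1), it is connected and contains $z$ and all $a_j$. It contains no $b_j$, because $b_j$ reaches all $U_i$ once the ownership edges are added. Hence the paths from $A_j$ and from $Z$ to $b_j$ avoid $L$, so $Z,A_1,\dots,A_q$ lie in one component $W$ of $H-V(L)$. Let $E$ be the set of edges from $W$ to $L$. A directed path from $W$ to $L$ consists of a path in $W$, one edge of $E$ and a path in $L$.

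By (P2) we have $|E|\ge q$. The cycle rank of $H$ is at least $|E|-1$ plus the cycle ranks of $W$ and $L$. It follows that $|E|=q$ and that $W$ and $L$ have no cycles. Let $e_j=(u_j,v_j)$ be the edge of $E$ on the route from $A_j$ to $a_j$ in (P2).

We claim that $v_j$ does not reach $a_i$ if $i\ne j$. The $q$ listed routes of the $j$th pattern in (P3) use all edges of $E$. Their parts in $W$ link $\{A_1,\dots,A_q\}$ to $\{u_1,\dots,u_q\}$, as do those of (P2). The symmetric difference of these two path systems has even degrees and is therefore empty. So the route from $A_i$ again uses $e_i$, for every $i$. Thus, for all $i\ne j$, the graph $L$ contains disjoint directed paths from $v_i$ to $a_i$ and from $v_j$ to $z$. Some edge $f$ of $L$ separates these two paths. Since $v_i$ reaches $z$ (by the $i$th pattern in (P3)), the edge $f$ points away from the side of $a_i$ and towards the side of $v_j$. This proves the claim. Consequently, every directed path from $A_i$ to $a_i$ uses $e_i$.

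We now restore the superscripts. Every directed path from $Z$ to $z$ contains exactly one edge $e^1_j$ and exactly one edge $e^2_{j'}$. For each such path we set $\pi(j)=j'$. Since $W$ and $L$ have no cycles, each edge $e^\ell_j$ lies on at most one of these paths. So $\pi$ is a partial injection, and we extend it to a permutation. In the test pattern of $(S,R)$, the route from $Z$ to $z$ avoids $e^1_j$ for all $j\notin S$ and $e^2_{j'}$ for all $j'\in R$. It thus yields a $j\in S$ with $\pi(j)\notin R$.
\end{proof}

\begin{thm}\label{thm:many}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no constant $c$ such that \HN{} on $t$ rooted binary trees can be solved in time $O(c^k\poly(n,t))$.
\end{thm}

\begin{proof}
We use such an algorithm to decide whether a graph on $N\ge2$ vertices has a clique of size $\kappa$, which is W[1]-complete~\cite{DF}. Let $w=\lceil\log N\rceil$ and identify the vertices with distinct subsets of $[w]$. Up to a permutation of $[w]$, a sequence $(S_1,\dots,S_\kappa)$ of subsets of $[w]$ is determined by the sizes of the $2^\kappa$ regions of its Venn diagram. We try one sequence for each of the at most $(w+1)^{2^\kappa}$ possibilities.

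For $u,v\subseteq[w]$, write $u\oplus v=u\cup\{w+i: i\in v\}\subseteq[2w]$. We look for a permutation $\pi$ of $[2w]$ such that
\begin{itemize}[noitemsep]
\item $\pi([w])=[w]$;
\item for each $i$, we have $\pi(S_i\oplus S_i)=u\oplus u$ for some vertex $u$;
\item for all $i\ne j$, we have $\pi(S_i\oplus S_j)=u\oplus v$ for some adjacent vertices $u$ and $v$.
\end{itemize}
If $\pi$ exists, then $\pi(S_1),\dots,\pi(S_\kappa)$ is a clique. If some clique has the chosen Venn diagram, then a permutation of $[w]$ maps $S_1,\dots,S_\kappa$ to its vertices, and applying it to both halves of $[2w]$ gives $\pi$.

Listing all forbidden images expresses these conditions by at most $(\kappa^2+1)4^w=O(\kappa^2N^2)$ pairs. By Lemma~\ref{lem:forbidden}, we can test for $\pi$ in time $c^{18w}\poly(\kappa,N)$, which is polynomial. Finally, $(w+1)^{2^\kappa}\le f(\kappa)N$ for a computable function $f$. So the clique problem is fixed-parameter tractable.
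\end{proof}

\section{Four trees}\label{sec:four}

The number of trees in the previous section is exponential in $k$. With only four trees we can still hide a permutation, and we can constrain it through the acyclicity of the network.

An instance of \textsc{Alignment} consists of a DAG $D$, an integer $d\ge2$ and two disjoint sets $A$ and $B$ of \emph{items} with $|A|=|B|$. Each item $g$ has $d$ \emph{ports} $g_1,\dots,g_d$. All ports are distinct nodes of $D$, and $D$ has a directed path from $g_p$ to $g_{p+1}$ for all $p<d$. A \emph{solution} is a bijection $\pi\colon A\to B$ together with a function $\tau\colon V(D)\to\mathbb R$ that increases strictly along edges and satisfies $\tau(g_p)=\tau(\pi(g)_p)$ for all $g\in A$ and $p\in[d]$. The \emph{size} of the instance is $|V(D)|+|E(D)|$.

\begin{lem}\label{lem:align}
Given an instance of \textsc{Alignment} of size $m$, we can construct in polynomial time four trees and an integer $k=O(m)$ such that the trees have hybridization number at most $k$ if and only if the instance has a solution.
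\end{lem}

\begin{proof}
By adding nodes to $D$ we may assume that all out-degrees are at most 4. For each node $v$ of $D$ we create \emph{auxiliary} stations $v^-$ and $v^+$, which coincide unless $v$ is a port. For each port $v=g_p$ we create stations $x_v,y_v,z_v$ and, if $p<d$, a station $w_v$. Writing $v'=g_{p-1}$, we define the trees
\[
F_v=(((x_v,y_v),z_v),w_v)\qquad\text{and}\qquad F'_v=(((x_v,z_v),y_v),w_{v'}),
\]
where $w_v$ is omitted if $p=d$ and $w_{v'}$ is omitted if $p=1$. For the ports of the items in $A$, the trees $F_v$ go into pattern 1 and the trees $F'_v$ into pattern 2. For those of the items in $B$, they go into patterns 3 and 4. Each pattern is completed with one-leaf trees. In particular, every auxiliary station forms four one-leaf trees.

Every tree gets a slot of its own, and we say that it is \emph{sent to} the owner of this slot. For a port $v$, we send $F_v$ and $F'_v$ to $v^+$, and we send three of the trees of $v^-$ to $x_v$, $y_v$ and $z_v$, one to each. For each edge $(u,v)$ of $D$, we send one of the trees of $u^+$ to $v^-$. All other trees are sent to $\rho$. Since $D$ is a DAG, this is a routing instance, and it has $O(m)$ slots. Let $\alpha$ be the number of auxiliary stations. By Lemma~\ref{lem:router}, it suffices to show that a solution exists if and only if some router has excess at most $|A|(d-1)-\alpha$.

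\paragraph{From a solution to a router.}
Let $g\in A$, $v=g_p$ and $u=\pi(g)_p$. Create a node $\bar x_v$ with children $x_v$ and $x_u$, and create $\bar y_v$, $\bar z_v$ and (if $p<d$) $\bar w_v$ in the same way. Add a directed path ending in $\bar x_v$ whose other nodes, from the bottom up, have the additional children
\[
\bar y_v,\ \bar z_v,\ \bar y_v,\ \bar w_v,\ \bar w_{v'},
\]
omitting those that do not exist. Join the slots of $F_v,F'_v,F_u,F'_u$ to the top of this path. The images of $F_v$ and $F_u$ use the lower edge into $\bar y_v$, and those of $F'_v$ and $F'_u$ use the upper one. Join the slot of each one-leaf tree directly to its station.

Each pair $g,\pi(g)$ gives one component with cycle rank $d$, and each auxiliary station gives a star. The excess is thus $|A|(d-1)-\alpha$. To see that (iii) holds, put the stations $w_v$ and the nodes $\bar w_v$ at the bottom and the slots of $\rho$ at the top. Put the other nodes that belong to a node $v$ of $D$, or to two matched ports $v$ and $u$, at heights very close to $\tau(v)$. For each edge of $D$, put its slot between the heights of its ends. This can be done so that all edges, including ownership edges, point downwards.

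\paragraph{From a router to a bijection.}
Let $H$ be a router with excess at most $|A|(d-1)-\alpha$. For an item $g$, let $H_g$ be the union of the images of $F_v$ and $F'_v$ over its ports $v$. This graph is connected. Let $H'$ be the union of all $H_g$. Every component of $H$ contains a component of $H'$ or an auxiliary station. Comparing cycle ranks therefore gives
\begin{equation}\label{eq:budget}
\ex(H')\le\ex(H)+\alpha\le|A|(d-1).
\end{equation}
For a port $v$, let $Y_v$ and $Y'_v$ be the minimal subtrees connecting $x_v,y_v,z_v$ in the images of $F_v$ and $F'_v$. They are subdivisions of different rooted trees, so $Y_v\ne Y'_v$. Hence $Y_v\cup Y'_v$ contains a cycle, and $x_v,y_v,z_v$ do not all lie in one component of the intersection of the two images.

Let $A'\subseteq A$ and $G=\bigcup_{g\in A'}H_g$. Then $G=G_1\cup G_2$, where $G_1$ and $G_2$ come from patterns 1 and 2 and are forests with $|A'|d$ components each. Their intersection is a forest too, so
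\[
\ex(G)=\ex(G_1)+\ex(G_2)-\ex(G_1\cap G_2)=\comp(G_1\cap G_2)-2|A'|d.
\]
Each component of $G_1\cap G_2$ lies in one component of $G_1$ and one component of $G_2$. Each port contributes at least two components, and each station $w_v$ contributes one more. Thus $\ex(G)\ge|A'|(d-1)$. If two of the graphs $H_g$ with $g\in A'$ meet, then there is a further component and the inequality is strict. The same holds for subsets of $B$.

Now let $K$ be a component of $H'$, and take $A'=\{g\in A:H_g\subseteq K\}$. If $A'\neq\emptyset$, then~\eqref{eq:sub} gives $\ex(K)\ge|A'|(d-1)$. Equality requires that $G$ is connected and that its parts $H_g$ are disjoint, so it requires $|A'|=1$. If $A'=\emptyset$, then $K$ contains some $H_g$ with $g\in B$, so $\ex(K)\ge d-1>|A'|(d-1)$. Summing over $K$ and using~\eqref{eq:budget}, we find that every $K$ has cycle rank $d$ and contains $H_g$ for exactly one $g\in A$. By symmetry, it contains $H_g$ for exactly one $g\in B$. This defines a bijection $\pi\colon A\to B$.

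\paragraph{Aligning the ports.}
By (iii), we can give the nodes of $H$ distinct heights that decrease along all edges, including ownership edges. Call a node a \emph{summit} if it is the highest node of some cycle of $H'$. Cycles with distinct summits are linearly independent, because the one with the highest summit has an edge that is in none of the others. Hence each component $K$ has at most $d$ summits.

For a port $v$, let $\tau(v)$ be the height of the summit of a cycle in $Y_v\cup Y'_v$. All nodes of this graph are higher than $v^-$ and lower than $v^+$. For any other node $v$ of $D$, let $\tau(v)$ be the height of $v^-=v^+$. For every edge $(u,v)$ of $D$, the station $u^+$ is lower than $v^-$, so $\tau(u)<\tau(v)$. In particular, $\tau(g_1)<\dots<\tau(g_d)$, so these are the heights of all summits of the component containing $H_g$, in increasing order. The same is true for $\pi(g)$. Hence $\tau(g_p)=\tau(\pi(g)_p)$ for all $p$.
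\end{proof}

Next we show that \textsc{Alignment} can express arbitrary nondeterministic computations. We consider random access machines (RAMs) whose input consists of $m$ words and whose word length is $\Theta(\log m)$. A machine has a fixed program, a constant number of registers and a memory that is initially zero apart from the input. In one step it can load, store, add, subtract, multiply, branch on a comparison or guess a word. We write NLIN for the class of problems accepted by such machines in $O(m)$ steps. The class goes back to Grandjean~\cite{G}, and we use only the definition just given.

\begin{lem}\label{lem:ram}
For every problem in NLIN, an input of $m$ words can be transformed in time $2^{o(m)}$ into a list of \textsc{Alignment} instances of size $O(m)$, such that the input is accepted if and only if one of them has a solution.
\end{lem}

\begin{proof}
We may assume that $m$ is large. Let $q=2^{\lceil(\log m)/12\rceil}$ and write each word as $O(1)$ digits in base $q$. We first describe an accepting computation by constraints on $O(m)$ variables, each of which ranges over the digits and occurs in some constraint. Arguments of constraints may be variables or constant digits. A \emph{table constraint} requires at most six arguments to satisfy one of $O(1)$ fixed relations. A \emph{permutation constraint} requires one list of tuples of constant length to be a rearrangement of another.

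Let the first $m$ steps store the input, and let the machine idle after it accepts. We may assume that step $i$ accesses exactly one memory cell, possibly without changing it. The step has a \emph{record} (address, $i$, old content, new content). We use variables for the digits of the registers, the program counter and the record at each step. With schoolbook arithmetic, the correctness of a step, given the old content, is checked by a constant-size circuit on digits. Its gates have at most six inputs and outputs in total, as in $ab+c+c'=qr+s$. So $O(1)$ table constraints and auxiliary variables suffice for each step and for the final acceptance.

To check the old contents we use the sorting method of Gurevich and Shelah~\cite{GS}. A permutation constraint requires a second list of records, in new variables, to be a rearrangement of the first. Table constraints on consecutive records require this list to be sorted by address and then by step. They also require each old content to equal the preceding new content if the addresses agree, and to be zero otherwise. In total there are $O(m)$ table constraints.

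For each relation, we now guess the multiset of its tuples that the table constraints take as values. These constraints then become one permutation constraint, whose second list is constant. We also guess the multiset $V$ of the values of all variables. There are $m^{O(q^6)}=2^{O(\sqrt m\log m)}$ guesses. For each of them we construct one instance of \textsc{Alignment}.

Number the $O(1)$ permutation constraints, and put the number in front of each of their tuples as a constant \emph{tag}. Pad the tuples with zeros to a common length $d\ge2$. The tuples in the first lists become items of $A$, and those in the second lists become items of $B$. Take two new tags $\mathsf L$ and $\mathsf R$. For each variable $x$, add items $L_x$ and $R_x$ to $A$, with these tags and with their other entries unspecified. For each $v\in V$, counted with multiplicity, add the items $(\mathsf L,v,\dots,v)$ and $(\mathsf R,v,\dots,v)$ to $B$.

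The DAG $D$ contains the path $g_1\to\dots\to g_d$ for every item $g$, and a further path $\mu_0\to\dots\to\mu_{dq}$. We say that a port $g_p$ \emph{has value} $v\in\{0,\dots,q-1\}$ under $\tau$ if
\[
\tau(\mu_{(p-1)q+v})<\tau(g_p)<\tau(\mu_{(p-1)q+v+1}).
\]
If the $p$th entry of $g$ is a constant, we force this value by two edges. If it is a variable $x$, we add the edges $(L_x)_p\to g_p\to(R_x)_p$.

Given any assignment to the variables, fill the unspecified entries of $L_x$ and $R_x$ with the value of $x$. Set $\tau(\mu_i)=i$. If the $p$th entry of $g$ is now $v$, set $\tau(g_p)=(p-1)q+v+\theta$, where $\theta$ is $1/4$ for the tag $\mathsf L$, $3/4$ for the tag $\mathsf R$ and $1/2$ otherwise. Then $\tau$ increases along edges, so $D$ is indeed a DAG. If the assignment satisfies the constraints and agrees with the guess, then matching equal tuples gives a solution.

Conversely, in any solution matched items have the same tag. Hence all ports of $L_x$ after the first have a common value $l(x)$, and those of $R_x$ have a common value $r(x)$. The edges give $l(x)\le r(x)$. Both $\sum_x l(x)$ and $\sum_x r(x)$ equal the sum of $V$, so $l(x)=r(x)$ for all $x$. Every port that represents $x$ therefore has value $l(x)$. Matched ports have equal values, so the assignment $l$ satisfies all permutation constraints and describes an accepting computation.
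\end{proof}

The last lemma goes in the opposite direction. It follows the treatment of common chains in~\cite{IKLWZ,IL}.

\begin{lem}\label{lem:member}
For every fixed $t$, an instance of \HN{} on $t$ trees with $k\ge1$ can be decided in time $2^{O(k)}\poly(n)$ using queries of $O(k)$ words to a fixed problem in NLIN.
\end{lem}

\begin{proof}
Repeatedly replace a cherry common to all trees by a single leaf. As in Lemma~\ref{lem:ops}, this preserves the hybridization number. We may assume that at least two leaves remain. Say that a leaf $x$ \emph{sits on} a leaf $y$ if, in every tree, the sibling of $x$ is the parent of $y$. Each leaf sits on at most one leaf, and at most one leaf sits on it. The leaves thus fall into maximal \emph{chains} $(x_0,\dots,x_s)$ in which $x_{j+1}$ sits on $x_j$. We call $x_1,\dots,x_s$ the \emph{tail} of the chain.

Suppose that a network $N$ with at most $k$ reticulations displays the trees. It has no cherry. If it has $n'$ leaves, then it has at most $n'+k-1$ split nodes, and at least $n'-k$ of them have a leaf child. Let $x$ be an anchored leaf with sibling $u$ in $N$. If $u$ is a split node with an anchored leaf child $y$, then $x$ sits on $y$. Otherwise $u$ is a reticulation, a split node without a leaf child, or a split node with a leaf child that is not anchored. These cases account for at most $2k$, $2k$ and $3k$ leaves $x$. Together with Lemma~\ref{lem:anchor}, this shows that there are at most $10k$ chains. We reject if there are more.

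Now guess which tails contain an anchored leaf. From each of these tails delete all leaves but one, and flag that leaf. Up to its name, it does not matter which leaf is kept. For the correct guess at most $10k+10k+3k$ leaves remain, and we discard guesses for which more remain. We ask whether some network with at most $k$ reticulations contains images of the smaller trees for which all flagged leaves are anchored.

For the correct guess, restricting the images in $N$ gives such a network. Indeed, we can keep an anchored leaf of each chosen tail, and it stays anchored because $x_0$ is kept. Conversely, in any such network we can replace the parent of each flagged leaf by a path carrying the whole tail, which gives a network for the original trees. The question has $O(k)$ words. It is in NLIN because a machine can guess a topologically numbered network with $O(k)$ nodes and the $t$ images, and check them in $O(k)$ steps.
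\end{proof}

\begin{thm}\label{thm:four}
The following statements are equivalent.
\begin{enumerate}[label=(\alph*),noitemsep]
\item \HN{} on four rooted binary trees is EPT.
\item For every fixed $t$, \HN{} on $t$ rooted binary trees is EPT.
\item Every problem in NLIN can be decided deterministically in time $2^{O(m)}$ on inputs of $m$ words.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:ram} and~\ref{lem:align}, (a) implies (c). By Lemma~\ref{lem:member}, (c) implies (b). Finally, (a) is a special case of (b).
\end{proof}

By table lookup, a nondeterministic RAM can simulate $O(N)$ steps of a nondeterministic multitape Turing machine in $O(N/\log N)$ steps, once the input has been packed into words~\cite{G}. Statement (c) therefore implies the inclusion $\mathrm{NTIME}(N)\subseteq\mathrm{DTIME}(2^{O(N/\log N)})$ mentioned in the introduction.

\section{Conclusions}\label{sec:concl}

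The difference between three and four trees has a simple source. A leaf that occurs in only one tree can be ignored, and two sets of at least two colours out of three must intersect. With three trees, every merge is therefore visible as a cherry of some tree. With four trees, a leaf with colours $\{1,2\}$ can be merged with any leaf with colours $\{3,4\}$. Lemmas~\ref{lem:align} and~\ref{lem:ram} show that this freedom suffices to simulate an arbitrary nondeterministic computation, with a constant number of reticulations per step.

We have not proved or refuted that the problem is EPT for four trees. By Theorem~\ref{thm:four}, doing either would settle a general question about the deterministic simulation of nondeterminism. For an unrestricted number of trees, answering the queries of Lemma~\ref{lem:member} by trying all networks, and then all images of one tree at a time, takes time $2^{O(k\log k)}\poly(n,t)$. Theorem~\ref{thm:many} excludes a linear exponent, and it would be interesting to exclude $2^{o(k\log k)}\poly(n,t)$ under the same hypothesis.

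For three trees there is still a gap between our constant 24 and the constant 3.18 for two trees. Our algorithm makes no use of the structure of the trees around a marked pair, so a finer case analysis may narrow this gap. It also relies on a leaf having only one sibling in each tree, and we do not know whether the problem is EPT for three non-binary trees.

\appendix

\section{An example of constructing a network from its moves}

Let $T_1=((a,b),c)$, $T_2=((a,c),b)$ and $T_3=((b,c),a)$. This state is reduced, and $\{a,b\}$ is a pair of type 1. Consider the move ``$\cut(a,2)$, $\cut(b,3)$, merge''. After the two cuts we have $T_2=(b,c)$ and $T_3=(a,c)$. The only tree that contains both $a$ and $b$ is now $T_1$, where they form a cherry. Merging them into $z$ turns all three trees into $(z,c)$, and one absorption makes the state trivial. The total cost is 2.

Undoing the two merges gives the tree $((a,b),c)$. To undo $\cut(b,3)$, we subdivide the edge entering $c$ and join the new node to a new reticulation above $b$. To undo $\cut(a,2)$, we do the same for $a$. The resulting network displays the three trees. It is optimal, because a network with one reticulation displays at most two different trees on $\{a,b,c\}$.

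\end{document}
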